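\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Basic assumptions}
\numberwithin{equation}{section}

\newcommand\BR{\mathbb{R}}
\newcommand\BC{\mathbb{C}}
\newcommand\BT{\mathbb{T}}
\newcommand\bS{\mathbf{S}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\newcommand\cL{\mathcal{L}}
\newcommand\cU{\mathcal{U}}
\newcommand\e{\mathrm{e}}
\newcommand\wrt{\,\mathrm{d}}
\newcommand\wh{\widehat}
\newcommand\norm[2]{\Vert#1\Vert_{#2}}
\newcommand\opnorm[2]{|\!|\!|#1|\!|\!|_{#2}}
\renewcommand\Im{\operatorname{Im}}

\begin{document}

\title[A multiplier theorem on noncompact manifolds]
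{A short proof of a multiplier theorem\\ for Hardy type spaces\\
on noncompact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete $n$-dimensional Riemannian manifold with a spectral
gap, a lower Ricci bound and positive injectivity radius, on which balls of
large radius $r$ have volume $O(r^\alpha\e^{2\beta r})$. We give a short
proof of the endpoint theorem of Mauceri, Meda and Vallarino for strongly
singular spectral multipliers on $M$. The multiplier is approximated by
entire functions of exponential type, and the approximants are telescoped.
We need $J>\max(n/2,2+\alpha/2)$ derivatives.

The original hypothesis on $J$ involves a decay exponent $\delta$ of the heat
semigroup. It implies ours if $\delta\le[n/2]+2$, and also on every symmetric
space of the noncompact type. We show by an example that the original
statement is false if $\delta$ is left unrestricted.
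\end{abstract}

\maketitle

\section{Introduction}

A function of the Laplacian on $\BR^n$ that satisfies a Mihlin condition of
order greater than $n/2$ is bounded on the Hardy space $H^1(\BR^n)$
\cite{FS}. When volumes grow exponentially, smoothness on the real line is no
longer enough, and one asks that the multiplier be holomorphic in a strip.
The standard tool in this situation is the finite propagation speed of waves,
as used by J.~Cheeger, M.~Gromov and M.~Taylor \cite{CGT,T}.

Consider an $n$-dimensional manifold $M$ as in Basic
assumptions~\ref{ba} below. We write $\mu$ for its measure, $\cL$ for its
nonnegative Laplacian and $b>0$ for the bottom of the spectrum, and we set
$\cH^t=\e^{-t\cL}$ and $\cD=\sqrt{\cL-b}$. Fix $\alpha\ge0$, $\beta>0$ and
$\delta\ge0$ such that
\begin{align}
\mu\bigl(B(p,r)\bigr)&\le C\,r^\alpha\,\e^{2\beta r}
 &&\forall p\in M\quad\forall r\ge1, \label{vol}\\
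\opnorm{\cH^t}{L^1;L^2}&\le C\,\e^{-bt}\,t^{-n/4}\,(1+t)^{n/4-\delta/2}
 &&\forall t>0. \label{ultra}
\end{align}
Then $b\le\beta^2$ \cite{Br}, and $\delta=0$ is always admissible
\cite[Section~7.5]{Gr}.

G.~Mauceri, S.~Meda and M.~Vallarino \cite{MMV} introduced subspaces
$X^k(M)$ of the atomic Hardy space $H^1(M)$ of \cite{CMM}. Their main
theorem \cite[Thm~4.3]{MMV} concerns multipliers $m$ that are holomorphic in
the strip $|\Im\zeta|<\beta$ and may blow up at $\pm i\beta$. It asserts that
$m(\cD)$ maps $H^1(M)$ to $L^1(M)$ if $b<\beta^2$, and $X^k(M)$ to $H^1(M)$
if $b=\beta^2$ and $k$ is large. The number $J$ of derivatives of $m$ under
control is required to satisfy
\begin{equation}\label{old}
J>\max\bigl(N+2+\alpha/2-\delta,\ N+1/2\bigr),\qquad N=[n/2]+2.
\end{equation}

Nearly all the work in \cite{MMV} goes into the boundedness of $m(\cD)$ on
$H^1(M)$ for nonsingular $m$ \cite[Thm~3.4]{MMV}. The operator is split into
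a local and a global part. In each, the cosine propagator is exchanged for a
Bessel function by means of generalised Riesz means. One then needs pointwise
bounds for derivatives of the distribution $\wh m$, and kernel estimates from
\cite{MMV1}, some of which pass through a shifted Hodge Laplacian. This
scheme is used again in \cite{MMV2}. For related results on spaces of
Goldberg type see \cite{MVo,MaMV}. The particular operators $\cL^{iu}$ and
$\nabla\cL^{-1/2}$ were later shown to map $X^1(M)$ to $L^1(M)$ by a direct
heat kernel argument \cite{MMV3}, so we shall not discuss Riesz transforms.

Our aim is to prove the multiplier theorem without this machinery, under the
hypothesis
\begin{equation}\label{new}
J>\max\bigl(n/2,\ 2+\alpha/2\bigr).
\end{equation}
The point is that, for every $r>0$, a nonsingular $m$ differs from a function
$m_r$ of exponential type $r$ by
$$
O\bigl(\e^{-\beta r}\,(1+r+r|\lambda|)^{-J}\bigr).
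$$
This error decays in $\lambda$, so the propagator need not be smoothed. It is
controlled by a power of the resolvent, so no kernel has to be estimated. If
$a$ is an atom, the increments of $r\mapsto m_r(\cD)a$ are multiples of atoms,
and they sum to $m(\cD)a$.

Condition \eqref{old} implies \eqref{new} if $\delta\le N$, and also if
$\alpha<2N-2$. The second case includes all symmetric spaces of the
noncompact type, where $\alpha=(\operatorname{rank}M-1)/2$. In both cases we
recover the whole of \cite[Thms~3.4 and~4.3]{MMV}, often with fewer
derivatives. We do \emph{not} prove those statements for arbitrary $\delta$,
because in that generality they are \emph{false}
(Proposition~\ref{counter}). The gap lies in Step~IV of
\cite[Section~5.4]{MMV}, which takes from \cite[Prop.~2.2]{MMV1} a bound
$O(t^{-\delta})$ whose proof gives no decay faster than $t^{-N}$. What the
original argument supports is \eqref{old} with $\min(\delta,N)$ in place of
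$\delta$, and that condition always implies \eqref{new}.

Several of our ingredients are borrowed. Lemma~\ref{approx} combines
classical approximation arguments of Jackson and Bernstein type \cite{Ak}.
For the use of band-limited approximation with finite propagation speed in
the doubling setting, see \cite{Al,CS,MRu}. The passage from the heat
semigroup to the resolvent in Lemma~\ref{smooth} is as in \cite{MMV1}.
Lemma~\ref{big} is a shortened form of the economical decomposition in
\cite[Section~5.3]{MMV}, and the reduction in Section~\ref{s:main} also comes
from \cite{MMV}. All these steps are proved in full below.

Section~\ref{s:back} fixes the setting and states the $H^1$ theorem, from
which the main result is derived in Section~\ref{s:main}. The $H^1$ theorem
is proved in Section~\ref{s:H1}. Section~\ref{s:ex} contains the example, and
is not needed for the proof. The letters $c$ and $C$ stand for positive
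constants that can change at each occurrence, and $\opnorm{\cdot}{A;B}$ is
the norm of an operator from $A$ to $B$.

\section{Hardy type spaces on manifolds}\label{s:back}

\begin{assumptions}\label{ba}
The Riemannian manifold $M$ is complete, connected and noncompact. Its
injectivity radius is positive, $\operatorname{Ric}\ge-\kappa^2$ for some
$\kappa$, and $b>0$.
\end{assumptions}

Balls are taken to be closed. We rely on the following standard facts.
\begin{enumerate}
\item[(a)] $c\,r^n\le\mu(B(p,r))\le C\,r^n$ for $r\le1$, by \cite{Cr} and
Bishop's comparison theorem.
\item[(b)] $\{\cH^t\}$ is a strongly continuous contraction semigroup on
$L^1(M)$, and
$\opnorm{\cH^t}{L^1;L^2}=\opnorm{\cH^t}{L^2;L^\infty}\le C\,t^{-n/4}$ for all
$t>0$. The bound is \eqref{ultra} with $\delta=0$.
\item[(c)] $|\nabla\cH^tf|\le\e^{\kappa^2t}\,\cH^t|\nabla f|$ for $f$ in the
$L^2$ domain of $\cL$ \cite{Ba}.
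\item[(d)] If $f\in L^2(M)$ is supported in $B(p,R)$, then $\cos(t\cD)f$ is
supported in $B(p,R+|t|)$ \cite{CGT,T}.
\end{enumerate}

\begin{definition}
An \emph{atom} is a function $a$ with integral $0$, supported in a ball $B$
of radius at most $1$, such that $\norm a2\le\mu(B)^{-1/2}$. The space
$H^1(M)\subset L^1(M)$ consists of the sums $\sum c_ia_i$ with atoms $a_i$
and $\sum|c_i|<\infty$. It is normed by the infimum of $\sum|c_i|$.

Put $\cU=\cL(\beta^2\cI+\cL)^{-1}$. For a positive integer $k$, the space
$X^k(M)$ is $\cU^kH^1(M)$, with $\norm{\cU^kf}{X^k}=\norm f{H^1}$. Its dual
is called $Y^k(M)$.
\end{definition}

The norm of $X^k(M)$ is well defined because $\cU$ is injective on $L^1(M)$:
if $\cU f=0$, then $\cU\cH^tf=0$ in $L^2(M)$, where $\cU$ is invertible, so
$\cH^tf=0$ for all $t>0$. The dual of $H^1(M)$ is the space $BMO(M)$ of
\cite{CMM}.

\begin{definition}
Let $\bS_\beta=\{\zeta\in\BC:|\Im\zeta|<\beta\}$, let $J$ be a positive
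integer and let $\tau\ge0$. For an even holomorphic function $m$ on
$\bS_\beta$, let $\norm m{\bS_\beta;J}$ and $\norm m{\bS_\beta;J,\tau}$ be
the best constants in
\begin{align}
|m^{(j)}(\zeta)|&\le C\,(1+|\zeta|)^{-j},\label{mih}\\
|m^{(j)}(\zeta)|&\le C\,\max\bigl(|\zeta^2+\beta^2|^{-\tau-j},
 |\zeta|^{-j}\bigr),\label{sing}
\end{align}
respectively, where $\zeta\in\bS_\beta$ and $0\le j\le J$. The corresponding
spaces are $H^\infty(\bS_\beta;J)$ and $H(\bS_\beta;J,\tau)$.
\end{definition}

\begin{theorem}\label{H1}
Suppose that the integer $J$ satisfies \eqref{new}. Then
$$
\opnorm{m(\cD)}{H^1;H^1}\le C\,\norm m{\bS_\beta;J}
\qquad\forall m\in H^\infty(\bS_\beta;J).
$$
\end{theorem}

The proof occupies Section~\ref{s:H1}.

\section{The main result}\label{s:main}

\begin{theorem}\label{main}
Suppose that $\tau\ge0$, that the integer $J$ satisfies \eqref{new}, and that
$k$ is an integer $\ge\tau+J$. There is a constant $C$ such that the
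following hold for all $m$ in $H(\bS_\beta;J,\tau)$, with $m(\cD)^t$ the
transpose of $m(\cD)$:
\begin{enumerate}
\item[(i)] if $b<\beta^2$, then
$$\opnorm{m(\cD)}{H^1;L^1}+\opnorm{m(\cD)^t}{L^\infty;BMO}
\le C\,\norm m{\bS_\beta;J,\tau};$$
\item[(ii)] if $b=\beta^2$, then
$$\opnorm{m(\cD)}{X^k;H^1}+\opnorm{m(\cD)^t}{BMO;Y^k}
\le C\,\norm m{\bS_\beta;J,\tau}.$$
\end{enumerate}
\end{theorem}

\begin{proof}
Normalise $\norm m{\bS_\beta;J,\tau}=1$ and set
$u(\zeta)=(\zeta^2+\beta^2)/(\zeta^2+\beta^2+b)$. The rational function $u^k$
is bounded on $\bS_\beta$, hence satisfies \eqref{mih}. Outside small discs
about $\pm i\beta$, so does $m$; near $0$ this follows from \eqref{sing} with
$j=0$ and Cauchy's estimates. Inside those discs, Leibniz's rule gives
$$
|(u^km)^{(j)}(\zeta)|\le C\,|\zeta^2+\beta^2|^{k-\tau-j}\le C
\qquad(0\le j\le J).
$$
So $\norm{u^km}{\bS_\beta;J}\le C$, and by Theorem~\ref{H1} the operator
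$u(\cD)^k\,m(\cD)$ has norm at most $C$ on $H^1(M)$.

If $b<\beta^2$, then $u(\cD)^{-1}=\cI+b\,[(\beta^2-b)\cI+\cL]^{-1}$ is
bounded on $L^1(M)$ by (b). Hence $m(\cD)$ maps $H^1(M)$ to $L^1(M)$. If
$b=\beta^2$, then $u(\cD)=\cU$, and
$\norm{m(\cD)\,\cU^kf}{H^1}\le C\norm f{H^1}=C\norm{\cU^kf}{X^k}$. Duality
gives the bounds for the transposes.
\end{proof}

\section{Operators bounded on $H^1(M)$}\label{s:H1}

Throughout this section $J$ satisfies \eqref{new}, so that $J\ge2$ and
$J\ge(n+1)/2$. We write $\wh F(t)=\int_\BR F(\lambda)\,\e^{-i\lambda t}
\wrt\lambda$. For $r>0$, let $\cE_r$ be the space of bounded even continuous
functions on $\BR$ whose Fourier transform is supported in $[-r,r]$, and put
$$
w_r(\zeta)=(1+r+r|\zeta|)^{-J}.
$$

\subsection{An approximation lemma}

\begin{lemma}\label{approx}
Suppose that $\norm m{\bS_\beta;J}\le1$. For each $r>0$ there is $m_r$ in
$\cE_r$ such that
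$$
|m(\lambda)-m_r(\lambda)|\le C\,\e^{-\beta r}\,w_r(\lambda)
\qquad\forall\lambda\in\BR,
$$
with $C$ independent of $m$ and $r$.
\end{lemma}

\begin{proof}
Being Lipschitz, $m$ extends continuously to $\overline{\bS}_\beta$. For
$\zeta$ in $\bS_\beta$ and real $h$,
$$
\Bigl|m(\zeta+h)-\sum_{j<J}m^{(j)}(\zeta)\,\frac{h^j}{j!}\Bigr|
\le C\,\Bigl(\frac{|h|}{1+|\zeta|}\Bigr)^J.
$$
If $|h|\le(1+|\zeta|)/2$, this is Taylor's formula. Otherwise each term on
the left obeys the bound separately.

Choose an even Schwartz function $\phi$ such that $\wh\phi$ is supported in
$[-1,1]$ and equals $1$ near $0$, and set
$$
E(\zeta)=m(\zeta)-\int_\BR m(\zeta+s/r)\,\phi(s)\wrt s.
$$
Then $m-E\in\cE_r$ and $|E|\le C$. Since $\phi$ has integral $1$ and its
higher moments vanish, the inequality above gives
$|E(\zeta)|\le C\,(r+r|\zeta|)^{-J}$. Thus $|E|\le C\,w_r$ on
$\overline{\bS}_\beta$. If $r\le1$, we take $m_r=m-E$.

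Now let $r>1$. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$
and to $1$ on $[0,\infty)$, and define a Schwartz function $\psi$ by
$\wh\psi(t)=\chi(t)\,\e^{-\beta t}$. By Cauchy's theorem, $\e^{\beta t}\wh
E(t)$ is the Fourier transform of $E(\cdot-i\beta)$. Hence $\chi(t-r)\,\wh
E(t)$ is the Fourier transform of
$$
A(\lambda)=\e^{-\beta r}\int_\BR E(\lambda-s-i\beta)\,\e^{irs}\,\psi(s)\wrt s.
$$
As $w_r(\lambda-s-i\beta)\le w_r(\lambda-s)\le(1+|s|)^J\,w_r(\lambda)$, we
have $|A|\le C\,\e^{-\beta r}\,w_r$. Take
$m_r(\lambda)=m(\lambda)-A(\lambda)-A(-\lambda)$. It belongs to $\cE_r$,
because $m_r-(m-E)$ has Fourier transform
$[1-\chi(t-r)-\chi(-t-r)]\,\wh E(t)$, which vanishes for $|t|\ge r$.
\end{proof}

\subsection{Support and cancellation}

By the Paley--Wiener theorem, functions in $\cE_r$ are entire of exponential
type at most $r$.

\begin{lemma}\label{wave}
Suppose that $F\in\cE_r$ and that $f\in L^2(M)$ is supported in $B(p,R)$.
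Then $F(\cD)f$ is supported in $B(p,R+r)$. If $z\in\BC\setminus\BR$ and
$\Phi$ is a smooth solution of $(\cL-b)\Phi=z^2\Phi$, then
$$
\int_M\Phi\,F(\cD)f\wrt\mu=F(z)\int_M\Phi f\wrt\mu.
$$
In particular, if $f$ has integral $0$, then so does $F(\cD)f$.
\end{lemma}

\begin{proof}
The even function $G(\zeta)=(F(\zeta)-F(z))/(\zeta^2-z^2)$ is entire of
exponential type at most $r$, and is $O(\lambda^{-2})$ on $\BR$. So $\wh G$
is continuous and supported in $[-r,r]$, and
$$
v=G(\cD)f=\frac1{2\pi}\int_{-r}^r\wh G(t)\,\cos(t\cD)f\wrt t
$$
lies in the domain of $\cL$ and, by (d), is supported in $B(p,R+r)$. Both
claims follow from the identity
$$
F(\cD)f=F(z)\,f+(\cL-b-z^2)\,v,
$$
the second after an integration by parts. For the last statement take
$\Phi=1$ and $z=i\sqrt b$.
\end{proof}

\subsection{Two estimates for atoms}

\begin{lemma}\label{smooth}
If $a$ is an atom associated to $B(p,R)$, then
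$$
\norm{w_r(\cD)a}2\le C\,(R/r)^{1/4}\,r^{-n/2}\qquad\forall r>0.
$$
\end{lemma}

\begin{proof}
For $t\le1$ and $f$ in $L^2(M)$, facts (b) and (c) and the spectral theorem
give
$$
\norm{\nabla\cH^tf}\infty\le C\,t^{-n/4}\,\norm{\nabla\cH^{t/2}f}2
\le C\,t^{-n/4-1/2}\,\norm f2.
$$
Since $b>0$, the resulting bound persists for $t>1$. Now $\norm a1\le1$ and
$a$ has integral $0$, so
$$
\Bigl|\int_M f\,\cH^ta\wrt\mu\Bigr|
=\Bigl|\int_M a\,\bigl[\cH^tf-\cH^tf(p)\bigr]\wrt\mu\Bigr|
\le R\,\norm{\nabla\cH^tf}\infty.
$$
Together with (b), this yields
$$
\norm{\cH^ta}2\le C\,t^{-n/4}\min\bigl(1,R/\sqrt t\bigr)
\le C\,R^{1/4}\,t^{-n/4-1/8}.
$$
Finally, $w_r(\lambda)\le C\,[1+r^2(\lambda^2+b)]^{-J/2}$, whence
$$
\norm{w_r(\cD)a}2\le C\,\norm{(\cI+r^2\cL)^{-J/2}a}2
\le C\int_0^\infty s^{J/2-1}\,\e^{-s}\,\norm{\cH^{sr^2}a}2\wrt s.
$$
Insert the previous bound. The integral converges because $J>n/2+1/4$.
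\end{proof}

\begin{lemma}\label{big}
Suppose that $f\in L^2(M)$ is supported in $B(p,r)$ and has integral~$0$.
Then
$$
\norm f{H^1}\le
\begin{cases}
C\,r^{n/2}\,\norm f2&\text{if } r\le3,\\
C\,r^{1+\alpha/2}\,\e^{\beta r}\,\norm f2&\text{if } r\ge1.
\end{cases}
$$
\end{lemma}

\begin{proof}
The case $r\le1$ follows from (a) and the definition of an atom. It remains
to prove the second bound, which implies the first for $1\le r\le3$.

Let $\eta_x$ be the indicator of $B(x,1/2)$ divided by the volume of this
ball. By the case $r=1$, $\norm{\eta_x-\eta_y}{H^1}\le C$ when
$d(x,y)\le1/2$. Chaining along a geodesic gives
$\norm{\eta_x-\eta_p}{H^1}\le Cr$ for all $x$ in $B(p,r)$.

Take a maximal subset $Z$ of $B(p,r)$ whose points are at mutual distance
greater than $1$. By (a) and \eqref{vol}, $\#Z\le C\,r^\alpha\e^{2\beta r}$.
Cut $f$ into pieces $f_x$, $x\in Z$, that live on disjoint subsets of the
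balls $B(x,1)$, and let $c_x$ be the integral of $f_x$. Then
$|c_x|\le C\norm{f_x}2$ and $\sum c_x=0$, so that
$$
f=\sum_{x\in Z}(f_x-c_x\eta_x)+\sum_{x\in Z}c_x\,(\eta_x-\eta_p).
$$
The case $r=1$ applies to each term of the first sum. Hence
$\norm f{H^1}\le Cr\sum\norm{f_x}2\le Cr\,(\#Z)^{1/2}\norm f2$.
\end{proof}

\subsection{Proof of Theorem~\ref{H1}}

Normalise $\norm m{\bS_\beta;J}=1$.

\medskip
\emph{Step I: telescoping.} Let $a$ be an atom associated to $B(p,R)$. Put
$r_0=R$ and $r_{j+1}=r_j+\min(r_j,1)$. These radii double until they reach
$[1,2)$, and then increase by $1$. With $m_r$ as in Lemma~\ref{approx}, set
$$
f_0=m_{r_0}(\cD)a,\qquad f_{j+1}=(m_{r_{j+1}}-m_{r_j})(\cD)a.
$$
Since $m_r\to m$ uniformly as $r\to\infty$, we have $m(\cD)a=\sum f_j$ in
$L^2(M)$. By Lemma~\ref{wave}, $f_j$ has integral $0$ and is supported in
$B(p,R+r_j)$. Since $\e^{-\beta r}w_r$ decreases with $r$,
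$$
\norm{f_{j+1}}2\le C\,\e^{-\beta r_j}\,\norm{w_{r_j}(\cD)a}2.
$$

\medskip
\emph{Step II: summation.} We apply Lemmata~\ref{smooth} and~\ref{big}.
First, $m_{r_0}$ is uniformly bounded, so
$\norm{f_0}{H^1}\le C\,R^{n/2}\norm a2\le C$. If $r_j<1$, then
$R+r_{j+1}\le3r_j$, and
$$
\norm{f_{j+1}}{H^1}\le C\,r_j^{n/2}\,(R/r_j)^{1/4}\,r_j^{-n/2}=C\,2^{-j/4}.
$$
If $r_j\ge1$, then $R+r_{j+1}\le r_j+2$ and $w_{r_j}\le2^Jr_j^{-J}w_1$, so
$$
\norm{f_{j+1}}{H^1}\le C\,r_j^{1+\alpha/2}\,\e^{\beta r_j}\cdot
\e^{-\beta r_j}\,r_j^{-J}=C\,r_j^{1+\alpha/2-J}.
$$
These bounds are summable because $J>2+\alpha/2$. Thus
$\norm{m(\cD)a}{H^1}\le C$.

\medskip
\emph{Step III: from atoms to $H^1(M)$.} If $f=\sum c_ia_i$ is an atomic
decomposition, then $g=\sum c_i\,m(\cD)a_i$ satisfies
$\norm g{H^1}\le C\sum|c_i|$. Both series converge in $L^1(M)$, so (b) gives
$\cH^tg=m(\cD)\cH^tf$ in $L^2(M)$. Let $t\to0$. We see that $g$ depends only
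on $f$, and that $g=m(\cD)f$ when $f\in L^2(M)$. Hence $f\mapsto g$ is the
required bounded extension.\qed

\section{A counterexample for large $\delta$}\label{s:ex}

For $n=4$, $\alpha=56$ and $\delta=30$, condition \eqref{old} reads $J>9/2$.
Therefore the next result contradicts \cite[Thm~3.4]{MMV}, as well as both
parts of \cite[Thm~4.3]{MMV} with $J=5$, $\tau=0$ and $k=6$.

\begin{proposition}\label{counter}
There are two manifolds of dimension $4$, one with $b=1$ and one with $b<1$,
that satisfy Basic assumptions~\ref{ba}, and \eqref{vol} and \eqref{ultra}
with $\alpha=56$, $\beta=1$ and $\delta=30$. On each of them, both
$\opnorm{m(\cD)}{H^1;L^1}$ and $\opnorm{m(\cD)}{X^6;L^1}$ are unbounded as
$m$ ranges over the unit ball of $H^\infty(\bS_1;5)$.
\end{proposition}

\begin{proof}
\emph{Step I: a surface of revolution.} Let $g$ be a smooth, positive, even
function on $\BR$, equal to $(1+s^2)^6\cosh s$ for $|s|\ge3$. Let $W$ be
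$\BR\times\BT$ with the metric $\mathrm{d}s^2+g(s)^4\,\mathrm{d}\theta^2$.
Its curvature is bounded and its unit balls have area bounded below, so its
injectivity radius is positive \cite[Section~4]{CGT}. For functions of $s$
alone,
$$
\cL_W(\varphi/g)=(-\varphi''+q\varphi)/g,\qquad q=g''/g.
$$
The function $q$ is even and tends to $1$ at infinity. The bottom $b$ of the
spectrum of $W$ is that of $-\mathrm{d}^2/\mathrm{d}s^2+q$ on $L^2(\BR)$,
whose essential spectrum is $[1,\infty)$.

For the first example, let $g$ be given by the formula on all of $\BR$. Then
$q\ge1$, because $(1+s^2)^6$ is even and convex, and so $b=1$. For the
second, let $g$ be constant on $[-2,2]$. Then $b\le(\pi/4)^2<1$. Thus $b$ is
an eigenvalue, and it is positive because $W$ has infinite area.

If $|s-s'|\le r$, then $g(s)^2\le C\,(1+r)^{24}\e^{2r}g(s')^2$. So along a
curve of length at most $r$ that ends on the circle $\{s\}\times\BT$, the
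angle varies by at most $C\,(1+r)^{25}\e^{2r}g(s)^{-2}$. A ball of radius $r$
therefore meets each such circle in a set of length at most
$C\,(1+r)^{25}\e^{2r}$, and has area at most $C\,(1+r)^{26}\e^{2r}$.

\medskip
\emph{Step II: the manifold.} Let $V$ be a connected
$\mathbb{Z}^{60}$-covering of a closed hyperbolic surface of genus $30$. Its
balls of radius $r\ge1$ have area $O(r^{60})$, the bottom of its spectrum is
$0$, and its heat kernel is $O(t^{-30})$ uniformly for $t\ge1$; see
\cite{Lo,SC}. Put $M=W\times V$. Then $M$ has the same $b$ as $W$. The heat
kernel of $W$ is $O(\e^{-bt})$ for $t\ge1$, so \eqref{ultra} holds on $M$
with $\delta=30$.

Take a point in a ball of $M$ of radius $r\ge1$, and let $d_W$ and $d_V$ be
its distances from the centre in the two factors. If $r-j-1<d_W\le r-j$, then
$d_V^2\le2r(j+1)$. Hence the ball has volume at most
$$
C\sum_{j\ge0}r^{26}\,\e^{2(r-j)}\,\bigl(r(j+1)\bigr)^{30}
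\le C\,r^{56}\,\e^{2r}.
$$

\medskip
\emph{Step III: the multipliers.} For large $T$, set
$$
F(\zeta)=\cos(T\zeta)\,(\zeta^2+b)^6\,
\Bigl(\frac{\sin\zeta}\zeta\Bigr)^{17},
$$
and define $F_1$ likewise with $b+1$ in place of $b$. Both have norm
$O(T^5\e^T)$ in $H^\infty(\bS_1;5)$, and $F(\cD)=F_1(\cD)\,\cU^6$. If either
family of operator norms in the statement were bounded, we would have
\begin{equation}\label{false}
\norm{F(\cD)f}1\le C\,T^5\,\e^T\,\norm f{H^1}.
\end{equation}

Let $z=T+2i$, and let $\varphi$ be the odd solution of
$-\varphi''+(q-b)\varphi=z^2\varphi$ with $\varphi'(0)=z$. Then
$$
\varphi(s)=\sin(zs)+\frac1z\int_0^s\sin\bigl(z(s-s')\bigr)\,
\bigl(q(s')-b\bigr)\,\varphi(s')\wrt s'.
$$
Gronwall's inequality gives $|\varphi(s)|\le\e^{(2+C/T)|s|}$, and hence
$\varphi(s)=\sin(zs)+O(1/T)$ on $[-1,1]$. The function
$\Phi=\varphi(s)/g(s)$ solves $(\cL-b)\Phi=z^2\Phi$ on $M$.

Let $K=[-1,1]\times\BT\times B_0$, with $B_0$ a fixed ball of $V$, and let
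$f=\mathbf{1}_K\overline\Phi$. This function is odd in $s$, so
$\norm f{H^1}\le C$ by Lemma~\ref{big}. Also $\int\Phi f\wrt\mu\ge c$, since
$|\sin(zs)|\ge|\sinh 2s|$. As $F\in\cE_{T+17}$, the function $F(\cD)f$ is
supported in a region $|s|\le T+C$, where $|\Phi|\le C\,T^{-12}\e^T$.
Finally, $|F(z)|\ge c\,T^{-5}\e^{2T}$. Lemma~\ref{wave} and \eqref{false} now
give
$$
c\,T^{-5}\,\e^{2T}\le\Bigl|\int_M\Phi\,F(\cD)f\wrt\mu\Bigr|
\le C\,T^{-7}\,\e^{2T},
$$
which is impossible for large $T$.
\end{proof}

\begin{thebibliography}{MMV3}

\bibitem[Ak]{Ak} N.I. Achieser, \emph{Theory of Approximation}, Ungar, New
York, 1956.

\bibitem[Al]{Al} G. Alexopoulos, Spectral multipliers on Lie groups of
polynomial growth, \emph{Proc. Amer. Math. Soc.} \textbf{120} (1994),
973--979.

\bibitem[Ba]{Ba} D. Bakry, \'Etude des transformations de Riesz dans les
vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee, \emph{S\'eminaire
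de Probabilit\'es XXI}, Lecture Notes in Math. 1247, Springer, 1987,
137--172.

\bibitem[Br]{Br} R. Brooks, A relation between growth and the spectrum of the
Laplacian, \emph{Math. Z.} \textbf{178} (1981), 501--508.

\bibitem[CMM]{CMM} A. Carbonaro, G. Mauceri and S. Meda, $H^1$ and $BMO$ for
certain nondoubling metric measure spaces, arXiv:0808.0146.

\bibitem[CGT]{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation
speed, kernel estimates for functions of the Laplace operator, and the
geometry of complete Riemannian manifolds, \emph{J. Differential Geom.}
\textbf{17} (1982), 15--53.

\bibitem[CS]{CS} M. Cowling and A. Sikora, A spectral multiplier theorem for
a sublaplacian on $\mathrm{SU}(2)$, \emph{Math. Z.} \textbf{238} (2001),
1--36.

\bibitem[Cr]{Cr} C.B. Croke, Some isoperimetric inequalities and eigenvalue
estimates, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980), 419--435.

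\bibitem[FS]{FS} C. Fefferman and E.M. Stein, $H^p$ spaces of several
variables, \emph{Acta Math.} \textbf{129} (1972), 137--193.

\bibitem[Gr]{Gr} A. Grigor'yan, Estimates of heat kernels on Riemannian
manifolds, in \emph{Spectral Theory and Geometry}, London Math. Soc. Lecture
Note Ser. 273, Cambridge Univ. Press, 1999.

\bibitem[Lo]{Lo} J. Lott, Remark about heat diffusion on periodic spaces,
\emph{Proc. Amer. Math. Soc.} \textbf{127} (1999), 1243--1249.

\bibitem[MRu]{MRu} M. Marias and E. Russ, $H^1$-boundedness of Riesz
transforms and imaginary powers of the Laplacian on Riemannian manifolds,
\emph{Ark. Mat.} \textbf{41} (2003), 115--132.

\bibitem[MaMV]{MaMV} A. Martini, S. Meda and M. Vallarino, A family of
Hardy-type spaces on nondoubling manifolds, \emph{Ann. Mat. Pura Appl.}
\textbf{199} (2020), 2061--2085.

\bibitem[MMV]{MMV} G. Mauceri, S. Meda and M. Vallarino, Hardy type spaces on
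certain noncompact manifolds and applications, arXiv:0812.4209v2. All our
references are to this version, in which Theorem~3.4 is restated in
Section~5 under the number~3.5.

\bibitem[MMV1]{MMV1} G. Mauceri, S. Meda and M. Vallarino, Estimates for
functions of the Laplacian on manifolds with bounded geometry,
arXiv:0811.0104.

\bibitem[MMV2]{MMV2} G. Mauceri, S. Meda and M. Vallarino, Atomic
decomposition of Hardy type spaces on certain noncompact manifolds,
arXiv:1002.1161.

\bibitem[MMV3]{MMV3} G. Mauceri, S. Meda and M. Vallarino, Sharp endpoint
results for imaginary powers and Riesz transforms on certain noncompact
manifolds, arXiv:1305.7109.

\bibitem[MVo]{MVo} S. Meda and S. Volpi, Spaces of Goldberg type on certain
measured metric spaces, arXiv:1604.05154.

\bibitem[SC]{SC} L. Saloff-Coste, Analysis on Riemannian co-compact covers,
\emph{Surveys in Differential Geometry IX}, International Press, 2004.

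\bibitem[T]{T} M.E. Taylor, $L^p$-estimates on functions of the Laplace
operator, \emph{Duke Math. J.} \textbf{58} (1989), 773--793.

\end{thebibliography}

\end{document}
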